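\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\title{Generators for the Chen--Ruan cohomology of $\M_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pagani proved that the Chen--Ruan cohomology of $\M_{1,n}$ is generated over the ordinary cohomology by the fundamental classes of the twisted sectors. We describe the twisted sectors of $\M_{g,n}$ in every genus, and show that his theorem holds exactly when $g\le1$ or $(g,n)$ is one of $(2,1)$, $(2,2)$, $(2,3)$, $(3,0)$. For $g\ge4$ and $n$ large, we prove that the optimal bound for the degree of the generators is $3g-5+n$.
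\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Chen--Ruan cohomology $H^*_{CR}(X)$ of a smooth Deligne--Mumford stack $X$ was defined in \cite{CR}, and algebraically in \cite{AGV}. It is a ring structure on the cohomology of the inertia stack $I(X)$, which parametrizes points of $X$ with an automorphism. One component of $I(X)$ is $X$ itself, and the others are the \emph{twisted sectors}.

For moduli of curves the model result is Pagani's \cite{P1}. He wrote every twisted sector of $\M_{1,n}$ as a product of one of six stacks with four spaces $\M_{0,n_i}$. He then proved that the fundamental classes of the twisted sectors generate $H^*_{CR}(\M_{1,n})$ over $H^*(\M_{1,n})$. In \cite{P2} he listed the sectors in genus $2$, noted that their fundamental classes no longer suffice in general, and proposed additional generators for the even part. In genus $3$, Pagani and Tommasi \cite{PT} computed the additive cohomology of the sectors whose general curve is smooth. Loci of stable curves with a cyclic action have been studied in all genera in \cite{Ca,Li,AM}.

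We treat all $g$ and $n$. The description of the sectors extends as follows.

\begin{theorem}[Section \ref{sec:inertia}]\label{A}
Every twisted sector of $\M_{g,n}$ is isomorphic to
\[
[\,A\times\M_{g_1,n_1}\times\dots\times\M_{g_r,n_r}\,/\,G\,],\qquad r\le 3g+1,\quad \textstyle\sum g_i<g,
\]
where $G$ is finite and $A$ belongs to a finite list of smooth proper stacks depending only on $g$.
\end{theorem}

Our main result is the exact range of the generation theorem.

\begin{theorem}[Sections \ref{sec:yes} and \ref{sec:no}]\label{B}
The fundamental classes of the twisted sectors generate $H^*_{CR}(\M_{g,n},\mathbb Q)$ as an $H^*(\M_{g,n},\mathbb Q)$-algebra if and only if
\[
g\le1\qquad\text{or}\qquad (g,n)\in\{(2,1),\,(2,2),\,(2,3),\,(3,0)\}.
\]
\end{theorem}

The case $g=0$ is empty and the case $g=1$ is \cite{P1}. Our proof also shows that the generators proposed in \cite{P2} are insufficient for $n\ge4$ (Remark \ref{correction}).

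Let $d(g,n)$ be the least $d$ such that the classes of degree at most $d$ on the twisted sectors generate $H^*_{CR}(\M_{g,n})$ over $H^*(\M_{g,n})$. Degrees here are ordinary ones, not shifted by the age. Theorem \ref{B} says when $d(g,n)=0$.

\begin{theorem}[Section \ref{sec:degree}]\label{C}
Let $g\ge2$ and $(g,n)\ne(2,0)$. Then
\[
d(g,n)\le 3g-5+n .
\]
For $n$ sufficiently large in terms of $g$, equality holds if $g\ge4$ or $g+n$ is even, and $d(g,n)\ge 3g-6+n$ in the remaining cases.
\end{theorem}

The upper bound is an easy consequence of hard Lefschetz, and the point is its sharpness. We do not make the threshold for $n$ explicit, and we do not compute the relations in the four new cases of Theorem \ref{B}.

\subsection{Description of the sections}
Section \ref{sec:found} collects known results. Section \ref{sec:inertia} describes the inertia stack. Section \ref{sec:tails} computes products with automorphisms of elliptic tails. The positive cases of Theorem \ref{B} are proved in Section \ref{sec:yes}, and the negative ones in Section \ref{sec:no}. Section \ref{sec:degree} proves Theorem \ref{C} by means of holomorphic forms.

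\section{Foundation}\label{sec:found}

\subsection{General notation}
The ground field is $\mathbb C$. Cohomology is rational, except when we use Hodge types. Put $X=\M_{g,n}$. A \emph{sector} $Y$ is a connected component of the stack $I(X)$ of pairs $(C,\sigma)$. It is smooth and proper, and the map $f\colon Y\to X$ is finite. We say that $Y$ \emph{lies over} $Z\subset X$ if $f(Y)\subset Z$. A \emph{pull-back} is a class in $f^*H^*(X)$.

Let $\cS\subset H^*_{CR}(X)$ be the $H^*(X)$-subalgebra generated by the fundamental classes $1_Y$. We call $Y$ \emph{good} if $H^*(Y)\subset\cS$.

The \emph{angle} of $e^{2\pi i\theta}$ is $\theta\in[0,1)$, and $\age\sigma$ is the sum of the angles of the eigenvalues of $\sigma$ on $T_X$. Let $I_2(X)$ be the stack of triples $(C,\sigma,\tau)$, and let $p_1,p_2,p_3\colon I_2(X)\to I(X)$ be given by $\sigma,\tau,\sigma\tau$. The product is
\[
\alpha*\beta=p_{3*}\big(p_1^*\alpha\cup p_2^*\beta\cup c_{top}(\mathcal E)\big).
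\]
On a component that $p_3$ maps with codimension $c$, the excess bundle $\mathcal E$ satisfies
\begin{equation}\label{rank}
\rk\mathcal E+c=\age\sigma+\age\tau-\age\sigma\tau .
\end{equation}
If $\sigma$ and $\tau$ commute, $\mathcal E$ is the sum of the joint eigenbundles in $T_X$ whose two angles have sum greater than $1$. See \cite{CR,JKK}.

Hard Lefschetz gives $H^j(Y)=f^*L\cdot H^{j-2}(Y)$ for $j>\dim Y$ and $L$ ample. So classes of points lie in $\cS$, and $Y$ is good if its coarse space is a point or $\PP^1$. If $\dim Y\le3$ and $Y$ has no odd cohomology, it is enough to treat $H^2(Y)$.

We use two consequences of mixed Hodge theory \cite{De}. Let $Z\subset Y$ be closed.
\begin{enumerate}[(D1)]
\item The classes \emph{supported on} $Z$, that is, vanishing on $Y\setminus Z$, are the push-forwards from any smooth proper stack surjecting onto $Z$.
\item If $Y\setminus Z$ is open in $[V/G]$, where $V$ is a representation of a connected linear group, then $H^*(Y)$ and $H^*(BG)$ have the same image in $H^*(Y\setminus Z)$, namely the part of lowest weight.
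\end{enumerate}

\subsection{Notation for $\M_{g,n}$ and some cohomological results}\label{facts}
The classes $\lambda=\lambda_1$, $\psi_i$, $\delta_{irr}$, $\delta_{h,S}$ have their usual meaning. Boundary divisors in genus $0$ are written $D_S$.
\begin{enumerate}[(i)]
\item We have $H^1(X)=0$, and the above classes span $H^2(X)$. For $n\ge1$ its dimension is $2^n-n$ if $g=1$, $3\cdot2^{n-1}$ if $g=2$, and $(g+1)2^{n-1}+1$ if $g\ge3$. For $n=0$ and $g\ge3$ it is $\lfloor g/2\rfloor+2$. See \cite{AC}.
\item In genus $1$, $\delta_{irr}=12\lambda$, $\lambda^2=0$ and $\psi_i=\lambda+\sum_{S\ni i}\delta_{0,S}$. On $\M_{2,1}$, $\delta_{irr}=10\lambda-2\delta_1$. The hyperelliptic divisor of $\M_3$ has class $9\lambda-\delta_{irr}-3\delta_1$.
\item The cohomology rings of $\M_{0,m}$, of $\M_{1,m}$ for $m\le5$, and of $\M_{2,1}$ are generated by divisors \cite{Ke,Be,DPV,CL}.
\item If $g\ge1$ and $(g,n)\neq(1,1),(1,2),(2,0),(2,1),(3,0)$, the general curve has no automorphisms, and $\delta_{1,\emptyset}$ is the only divisor of curves with automorphisms \cite[XII.2]{ACG}.
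\item The $\psi_i$ are a basis of $H^2(\M_{0,5})$. The $\psi_i$ and the ten $D_{ijk}$ are a basis of $H^2(\M_{0,6})$.
\end{enumerate}
For (v), the dimensions are $5$ and $16$. On a general fibre of the $j$-th forgetful map of $\M_{0,m}$, the class $\psi_j$ has degree $m-3$ and the other $\psi_i$ have degree $1$, which gives an invertible matrix. For $m=6$ these fibres miss the $D_{ijk}$, which are disjoint with negative normal bundles, hence independent.

\section{The inertia stack of $\M_{g,n}$}\label{sec:inertia}

\subsection{Base sectors}
The following extends the notion of base twisted sector of \cite{P1}.

\begin{definition}
An irreducible component of $(C,\sigma)$ is \emph{white} if $\sigma$ fixes it pointwise, and \emph{black} otherwise. Let $B_{h,k}\subset I(\M_{h,k})$ be the locus where all components are black. Its connected components are the \emph{base sectors}.
\end{definition}

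\begin{theorem}\label{structure}
The locus $B_{h,k}$ is open and closed, and it is empty unless $h\ge1$ and $k\le2h+2$. Gluing gives an isomorphism
\[
\coprod_\Gamma\Big[\prod_{v\ \mathrm{black}}B_{g(v),n(v)}\times\prod_{v\ \mathrm{white}}\M_{g(v),n(v)}\Big/\Aut\Gamma\Big]\longrightarrow I(\M_{g,n}),
\]
where $\Gamma$ runs over the stable graphs with black and white vertices in which every edge joins vertices of different colours.
\end{theorem}

\begin{proof}
Cut $C$ at the nodes joining a white to a black component. Each connected piece has a single colour, and $\sigma$ preserves it and fixes its new marked points. This defines $\Gamma$ canonically.

At a cut node, $\sigma$ acts trivially on one branch and non-trivially on the other, hence non-trivially on the smoothing parameter. So the deformation space of $(C,\sigma)$ is the product of those of the pieces. In particular, having a white component is an open condition. So is having none, which means that the fixed locus is finite. The gluing map is therefore \'etale and an equivalence on the groupoids of points, hence an isomorphism.

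Stable curves of genus $0$ have no automorphisms, so $B_{0,k}$ is empty. Let $(C,\sigma)\in B_{h,k}$ have $V$ invariant components, and $E$ nodes with both branches fixed. Let $b$ be the first Betti number of the dual graph. The Lefschetz formula on the normalization gives $k+2E\le 2V+2(h-b)$. On the dual graph it gives $V-E\le1+b$. Hence $k\le2h+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take for $A$ the product of the base sectors at the black vertices. Their number $s$ satisfies $1\le s\le g$, so $A$ lies in a finite list. There are at most $2g+2s$ edges, hence at most $2g+s+1$ white vertices.
\end{proof}

\begin{remark}\label{forget}
A base sector misses every $\delta_{0,S}$. A forgotten marked point goes to an isolated smooth fixed point, or to a node whose branches are exchanged, since any other contracted component would be white. Such fixed points survive in every equivariant deformation. So a forgetful map sends a base sector finitely onto a base sector.
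\end{remark}

\subsection{The cases of genus $1$ and $2$}
By \cite{P1}, the base sectors of genus $1$ are points, together with $\overline A_k\subset\M_{1,k}$ for $k\le4$, on which $\sigma=-1$. The coarse space of $\overline A_k$ is $\PP^1$, and $\lambda$ generates its cohomology. The next lemma is contained in the classification of \cite{P2}.

\begin{lemma}\label{basetwo}
The coarse space of a base sector of $\M_{2,k}$ is a point or $\PP^1$, with two exceptions. For the hyperelliptic sector it is $\M_{0,6}/S_{6-k}$. For the bielliptic sector, where $k\le2$, it is $\M_{0,5}/S_3$. Here $(0,\infty,a_1,a_2,a_3)$ corresponds to $y^2=\prod(x^2-a_i)$ with $\sigma(x,y)=(-x,y)$.
\end{lemma}

\begin{proof}
Use Remark \ref{forget} to forget all marked points. Suppose first that the general curve has a separating node. If $\sigma$ exchanges the two genus $1$ components, either one determines the pair. Otherwise $\sigma$ has order greater than $2$ on one of them, because $(-1,-1)$ is smoothable. In both cases the genus $1$ list gives a point or $\PP^1$.

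Otherwise the general curve is $y^2=F(x,z)$ with $F$ a sextic. If $\sigma$ has order $m\ge2$ on $\PP^1$, we may assume that the exponents of $x$ in $F$ are congruent modulo $m$. The dimension is then the number of monomials minus $2$. The exponents $\{1,3,5\}$ and $\{0,3,6\}$ give cyclic covers of $\PP^1$ with four branch points, and so rational sectors. The only other cases of positive dimension are $m=1$ and $\{0,2,4,6\}$. For these, admissible covers give finite birational maps from the stated quotients onto the normal coarse spaces.
\end{proof}

\section{Products with the classes of elliptic tails}\label{sec:tails}

Let $g\ge2$ and $(g,n)\ne(2,0)$. A \emph{tail} is an unmarked subcurve of genus $1$ meeting the rest of $C$ in one point. Distinct tails are disjoint. We identify an automorphism of a tail with its eigenvalue $a\in\mu_4\cup\mu_6$ on the tangent line at that point. Extended by the identity to $C$, it acts by $a$ on the smoothing parameter of the node, by $a^2$ on the modulus of the tail, and trivially on the rest of $T_X$.

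Let $A_a$ be the corresponding sector of $\M_{1,1}$. It is a point for $a\ne\pm1$, and we then call $a$ \emph{rigid}. For $a\neq1$ let $1_a$ be the fundamental class of the sector
\[
Y_a=\M_{g-1,n+1}\times A_a .
\]
We write $\bullet$ for the gluing point, and put $u=e^{2\pi i/6}$, $v=i$, $t=-1$.

\subsection{Automorphisms supported on tails}
Let $\eta=-\psi_\bullet-\lambda_{\mathrm{tail}}$ be the Chern class of the line smoothing the node, and put $\mathcal A=\bigoplus_aH^*(A_a)[\eta]$. For $x_j\in H^*(A_{a_j})[\eta]$, let $[x_1,\dots,x_r]$ be the push-forward of $\prod x_j$ along
\[
\M_{g-r,n+r}\times A_{a_1}\times\dots\times A_{a_r}\longrightarrow I(X).
\]
We extend this multilinearly, and set it equal to zero for $r>g$.

\begin{lemma}\label{tailalgebra}
All classes $[x_1,\dots,x_r]$ lie in $\cS$.
\end{lemma}

\begin{proof}
Write $a=e^{2\pi i\vartheta(a)}$ with $\vartheta(a)\in(0,1]$. Multiply classes on $A_a$ and $A_b$ by the Chen--Ruan product of $\M_{1,1}$, times $\eta^{\vartheta(a)+\vartheta(b)-\vartheta(ab)}$. This makes $\mathcal A$ a commutative algebra without unit, and
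\begin{equation}\label{pieri}
[x]*[x_1,\dots,x_r]=[x,x_1,\dots,x_r]+\sum_j[x_1,\dots,xx_j,\dots,x_r].
\end{equation}
Indeed, the tail carrying $x$ is either new, and the intersection is transverse, or it is the $j$-th tail. In the latter case the modulus contributes the product of $\M_{1,1}$, and the node contributes $\eta$ exactly when $\vartheta(a)+\vartheta(b)>1$. This factor comes from $\mathcal E$ if $a,b\ne1$, and from the self-intersection formula otherwise.

Let $e_a\in\mathcal A$ be the fundamental class of $A_a$. The elements $e_u,e_v,e_t$ generate $\mathcal A$. Indeed, the other $e_a$ are $e_u^2$, $e_ue_t$, $e_u^2e_t$, $e_ve_t$ and $e_1=e_t^2$. The products $e_v^2$ and $e_v^2e_t$ are point classes on $A_t$ and $A_1$, and $e_1$ acts as $\eta$.

We conclude as for Newton's identities. Let $y$ be a linear combination of $e_u,e_v,e_t$. Each $[y,\dots,y]$ is a combination of fundamental classes of sectors. By \eqref{pieri} and induction on $i$, all classes $[y^i,y,\dots,y]$ lie in $\cS$, including $[y^i]$. Such powers span $\mathcal A$, so $[x]\in\cS$ for every $x$. Now apply \eqref{pieri} and induction on $r$.
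\end{proof}

\subsection{Orbits of tails}
Let $O$ be a $\sigma$-orbit of $m$ tails. Then $\sigma^m$ acts on each of them by some $a(O)$, and on the smoothing parameter of its node with some angle $\theta(O)$. We call $O$ \emph{persistent} if $\theta(O)\ne0$. Persistent orbits exist all along the sector, and the others are smoothed in it.

Composing $\sigma$ with an automorphism $b$ of one tail of $O$ multiplies $a(O)$ and $e^{2\pi i\theta(O)}$ by $b$. It does not affect the other orbits.

\begin{lemma}\label{orbit}
Let $b$ be an automorphism of a tail $T\in O$, and let $\sigma'=b^{-1}\sigma$. Assume that
\begin{enumerate}
\item $\theta(O)=0$ and $b=t$, or
\item $\theta(O)\ge\frac12$, $a(O)=\pm1$ and $b\in\{u,v\}$.
\end{enumerate}
Then $O$ is persistent for $\sigma'$, and $\mathcal E=0$ on the component of $I_2(X)$ through $(C,b,\sigma')$. This component is \'etale over the sector of $\sigma'$. It maps onto a divisor in the sector of $\sigma$, locally the one where $T$ is not smoothed in case (1), and the one where $T$ admits $b$ in case (2).
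\end{lemma}

\begin{proof}
On the $m$ smoothing parameters the eigenvalues of $\sigma$ are the $m$-th roots of $e^{2\pi i\theta(O)}$, and on the $m$ moduli they are the $m$-th roots of $a(O)^2$. So $O$ contributes $\theta(O)+\operatorname{angle}(a(O)^2)+m-1$ to the age. In both cases this gives $\age b+\age\sigma'=\age\sigma+1$. The fixed space of $\sigma'$ is fixed by $b$, and is the stated hyperplane in the fixed space of $\sigma$. Apply \eqref{rank}.
\end{proof}

\section{Pull-backs and push-forwards in genus $2$ and $3$}\label{sec:yes}

\subsection{The case of $\M_{2,n}$}

\begin{proposition}\label{genustwo}
Let $1\le n\le3$. Every twisted sector $Y$ of $\M_{2,n}$ is good. Moreover $f^*$ is surjective unless all black vertices of $Y$ are tails.
\end{proposition}

\begin{proof}
We work on the product covering $Y$ given by Theorem \ref{structure}. A white factor of genus $0$ with one edge has its cohomology generated by pull-backs of classes $\delta_{0,S}$. We treat the other factors in four cases.

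(a) \emph{There is a black vertex of genus $2$.} Using a forgetful map, we may assume that $Y$ is a base sector. By Lemma \ref{basetwo} we need only consider $H^2$ of two sectors.

On the hyperelliptic sector, $\psi_1,\dots,\psi_n$, $\delta_{irr}$ and the $\delta_{1,S}$ give non-zero multiples of $\psi_1,\dots,\psi_n$, of $\sum D_{ij}$, and of all the $S_{6-n}$-orbit sums of the $D_{ijk}$. Modulo the $D_{ijk}$, the class $\sum D_{ij}$ is a non-zero multiple of $\sum_1^6\psi_i$. So these classes span the invariants, by \ref{facts}(v).

On the bielliptic sector, $H^2$ has basis $\psi_0,\psi_\infty,\sum\psi_{a_i}$. The classes coming from $\M_2$ are invariant under the exchange of $0$ and $\infty$. They span the invariant plane, as they include an ample class and $\delta_1$, a multiple of the $(-1)$-curve $D_{0\infty}$. The class $f^*\psi_1$ is not invariant. It has degree $0$ on $D_{0a_1}$, where the marked point lies on a rational bridge, and positive degree on $D_{\infty a_1}$, where it lies on a varying elliptic curve.

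(b) \emph{The graph has a cycle.} Then a black vertex of genus $1$ is joined twice to a white factor $\M_{0,m}$ with $m\le5$. The class $\lambda$ generates the cohomology of the black factor. If $m=4$, use a class $\psi_i$. If $m=5$, the exchange of the two edges preserves the sector, so we need only $H^2(\M_{0,5})^{S_2}$. This has dimension $4$ and is spanned by the four $\delta_{0,S}$, whose intersection matrix is non-degenerate.

(c) \emph{There are two vertices of genus $1$, and some black vertex is not a tail.} This vertex separates some marked point $j$ from the other vertex of genus $1$. Forget all points but $j$. By Remark \ref{forget} and \ref{facts}(ii), the class $\psi_j$ of $\M_{2,1}$ pulls back to the $\lambda$ class of this black factor. Subtracting it from $\lambda$ gives the $\lambda$ class of the other factor of genus $1$.

If that factor is white, with markings $S\not\ni j$, its boundary divisors of compact type are pull-backs of $\delta_{0,T}$ with $T\subset S$ and of $\delta_{1,T}$ with $T\subsetneq S$. If it is black, the two are joined by a white factor $\M_{0,m}$ with $m\le4$, for which a class $\psi_i$ suffices.

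(d) \emph{All black vertices are tails.} By Lemma \ref{tailalgebra} and \ref{facts}(iii), it is enough to span $H^2$ of the white factor by pull-backs and by the $\psi$ classes at the nodes, working modulo the $\lambda$ classes of the tails. With two tails the factor is $\M_{0,n+2}$, where the $\psi$ classes span $H^2$.

With one tail the factor is $\M_{1,n+1}$. The classes $\lambda$ and $\delta_{0,S}$ with $\bullet\notin S$ are pull-backs. There remain the classes $x_S=\delta_{0,S\cup\bullet}$ for $\emptyset\ne S\subset[n]$. In the quotient, $\delta_{1,\emptyset}$, $\delta_{1,S}$ and $\psi_i$ give the relations
\[
x_{[n]}=0,\qquad x_S+x_{[n]\setminus S}=0,\qquad \textstyle\sum_{S\ni i}x_S=0 .
\]
These kill every $x_S$ if $n\le2$. For $n=3$ the last ones read $x_i=x_j+x_k$, and again everything vanishes.
\end{proof}

\subsection{The case of $\M_3$}
Let $\Delta\subset X=\M_3$ be the divisor of curves with a tail. Let $H$ be the smooth hyperelliptic divisor. It is the sector of the hyperelliptic involution $\iota$, which is central and acts by $-1$ on the normal line. Let $\Xi=[\M_{1,2}^{\,2}/(S_2\times S_2)]\subset H$ be the locus of unions of two genus $1$ curves meeting in two points. The class of $\Xi$ in $H$ is the pull-back of $14\lambda-\frac32\delta_{irr}-4\delta_1$ \cite{CH}.

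The stack $H\setminus(\Delta\cup\Xi)$ parametrizes curves $y^2=F(x,z)$, with $F$ an octic having at most double roots. The stack $U=X\setminus(\Delta\cup H)$ parametrizes nodal plane quartics \cite{CFHR}. It is open in $[V/\GL_3]$, where $V=\Sym^4\otimes\det^{-1}$ and the standard representation gives the Hodge bundle (cf.\ \cite{DFV}).

Let $B$ be the bielliptic sector, of dimension $4$ and age $1$. Let $P$ be the sector of fixed-point-free involutions of smooth curves, of dimension $3$ and age $\frac32$.

\begin{proposition}\label{genusthree}
Every twisted sector of $\M_3$ is good.
\end{proposition}

\begin{proof}
\emph{Step 1: sectors over $\Delta$.} Suppose the general curve of $Y$ has $r\ge1$ tails, and call their complement the core. On coarse spaces, $Y$ is a finite quotient of $Y_c\times\prod_OA_{a(O)}$, where $O$ runs over the persistent orbits and $Y_c$ parametrizes the core with its automorphism. Let $\lambda_O$ be the $\lambda$ class of $A_{a(O)}$, and use the index $c$ for classes on the core.

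If $r=1$, then $Y_c$ is a sector of $\M_{2,1}$ whose general curve has no tail. By \ref{facts}(ii),
\[
f^*(12\lambda-\delta_{irr})=2(\lambda_c+\delta_{1,c}),\quad f^*(\lambda+\delta_1)=\lambda_c+\delta_{1,c}-\psi_c,\quad f^*\lambda=\lambda_c+\lambda_O .
\]
If $r=2$, the core has a central involution exchanging its two points. Composing with it if necessary, we see that $Y_c$ is $\M_{1,2}$, $\overline A_2$ or a point. Modulo the $\lambda_O$, the classes $\lambda$ and $\delta_1$ pull back to $\lambda_c$ and $-2\lambda_c-\delta_{0,\{1,2\}}$. If $r=3$, then $Y_c$ is a point. So in all cases, by Proposition \ref{genustwo} and \ref{facts}(iii), $H^*(Y)$ is generated as an $H^*(X)$-module by the symmetrized monomials in the $\lambda_O$.

If $\dim Y\le1$, it follows that $Y$ is a point or rational, hence good. If $r=1$ and $\dim Y_c=1$, the pull-backs $\lambda_c+\delta_{1,c}$ and $\psi_c$ cannot both vanish on $Y_c$. Otherwise, as $\lambda_c$ and $\delta_{1,c}$ have non-negative degree, all of $H^2(\M_{2,1})$ would vanish on this curve. With an ample class they span $H^2(Y)$, so $Y$ is good.

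In the remaining cases we induct on the number $w(Y)$ of persistent orbits with $a(O)=\pm1$, the case $w=0$ being clear. By Lemma \ref{basetwo} there are two possibilities.
\begin{itemize}
\item The order of $\sigma$ on the core is at most $2$. Then $\theta(O)=\frac12$ for all these orbits.
\item We have $r=2$, the core is a fixed smooth curve, and each tail is an orbit with $a(O)=\pm1$. If the signs agree, the coarse space of $Y$ is $\PP^2$. If not, one orbit has $\theta(O)\ge\frac12$, and the sum of the two $\lambda_O$ is a pull-back.
\end{itemize}
So it suffices to obtain the monomials divisible by $\lambda_O$ when $\theta(O)\ge\frac12$.

At most one persistent orbit is rigid. Choose $b\in\{u,v\}$ which is not an automorphism of its tails, and let $Y'$ be the sector of $\sigma'$ in Lemma \ref{orbit}(2). It lies over $\Delta$ and $w(Y')<w(Y)$, so it is good. For $x\in H^*(Y')$, the part of $1_b*x$ in which $b$ acts on a tail of $O$ is a positive multiple of the push-forward of $x$. This gives all the required monomials.

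In the other terms $b$ acts on a tail of another orbit $O'$. Then $a(O')=\pm1$: this follows from the choice of $b$ if $O'$ is persistent, and from the order of $\sigma$ on the core if not. So $O'$ becomes rigid, while $O$ stays rigid and persistent. These terms lie in sectors over $\Delta$ with smaller $w$, which completes the induction.

\medskip
\emph{Step 2: on any sector, the classes supported over $\Delta$ lie in $\cS$.} Suppose $Y$ does not lie over $\Delta$. By (D1), such classes are pushed forward from the components $Z$ of the smooth stack of triples $(C,\sigma,T)$, with $(C,\sigma)\in Y$ and $T$ a tail. Lemma \ref{orbit}(1) maps $Z$ to a sector $Y'$ whose only persistent orbit $O$ is that of $T$. As $\sigma'$ is transitive on $O$, we have $H^*(Z)=H^*(Y')$. For $x\in H^*(Y')$, the product $1_t*x$ is the push-forward of $x$, plus terms in which $t$ acts outside $O$. These terms, like $x$, are covered by Step 1.

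\medskip
\emph{Step 3: multiplication by $1_H$.} If $Y$ does not lie over $H$, then along $f^{-1}(H)$ the automorphism $\sigma$ acts trivially on the normal line of $H$. So $\sigma\mapsto\iota\sigma$ identifies each component of the smooth divisor $f^{-1}(H)$ with a sector $Y'$ over $H$. By \eqref{rank}, $1_H*x$ is the push-forward to $Y$ of $x\in H^*(Y')$. In particular the classes of these components lie in $\cS$.

\medskip
\emph{Step 4: sectors over $H$, other than $P$.} We may assume that $Y$ does not lie over $\Delta$, and we work modulo Step 2.

Suppose that $Y$ lies over $\Xi$. If $\sigma$ exchanges the two halves, $Y$ is a quotient of $\M_{1,2}$, $\overline A_2$ or a point, and $\lambda$ suffices. Otherwise, composing with $\iota$ if $\sigma$ exchanges the nodes, we see that $Y$ is a quotient of a product of two such spaces. We need the invariant polynomials in their classes $\lambda',\lambda''$. These are polynomials in $\lambda'+\lambda''$ unless the product is $\M_{1,2}\times\overline A_2$.

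The involution $\iota\cdot(1,-1)$ exchanges the nodes, so it is smoothable. It has four fixed points, so it belongs to $B$. The only exception is therefore the sector $Q$ of $(1,-1)$, of age $\frac32$. Consider the sector of $(1,v)$, whose non-zero angles are $\frac14,\frac14,\frac14,\frac12$. The square of its fundamental class is a non-zero multiple of $\lambda''\in H^2(Q)$, plus the class of a point, where the two factors act on different halves. Hence $Q$ is good.

Now let the general curve be $y^2=F(x,z)$, with $\sigma$ of order $m$ on $\PP^1$.
\begin{itemize}
\item If $m=1$, then $Y=H$. Apply (D2) to $H\setminus(\Delta\cup\Xi)$, with $G$ isogenous to $\GL_2$. The Chern roots of the Hodge bundle have the form $\alpha-\beta,\alpha,\alpha+\beta$, and $H^*(BG)=\mathbb Q[\alpha,\beta^2]=\mathbb Q[\lambda_1,\lambda_2]$. The push-forwards from $\Xi$ are polynomials in $\lambda$ times $[\Xi]$, so they are pull-backs too.
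\item If $m\ge3$, then $F$ has at most three monomials, and $Y$ is a point or a rational curve.
\item If $m=2$ and $F$ is odd in $x$, the coarse space is $\M_{0,5}/(S_2\times S_3)$ (cf.\ \cite[Table 1]{PT}). Its $H^2$ has rank $2$. It is spanned by an ample class and the negative curve $D_{0\infty}$, which lies over $\Delta$.
\item If $m=2$ and $F$ is even in $x$, one lift of $x\mapsto-x$ belongs to $B$, which does not lie over $H$. The other gives $P$.
\end{itemize}

\medskip
\emph{Step 5: sectors meeting $U$, other than $B$.} The part of $Y$ over $U$ is open in $[V^s/Z(s)]$, where $s\in\GL_3$ has finite order and centralizer $Z(s)$. So $Y$ is unirational, and we need only list the cases of dimension at least $2$. We describe $s$ up to scalars, and write $F_i$ for a form of degree $i$ in $x,y$.

If $s=\operatorname{diag}(1,1,\zeta)$, the exponents of $z$ are congruent modulo the order of $\zeta$, and $\dim Y=\dim V^s-5$. This leaves
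\[
F_0z^4+F_2z^2+F_4\quad(\text{the sector }B),\qquad F_1z^3+F_4 .
\]
If $s$ has distinct eigenvalues, we need five monomials. Their exponents lie in a coset of a rank $2$ lattice $\Lambda$ that contains no permutation of $(1,-1,0)$. Two of them are congruent modulo $2\Lambda$. Hence, up to permutation, $\Lambda$ contains $(2,-2,0)$ or $(1,1,-2)$.

In the first case $s=\operatorname{diag}(1,-1,\zeta)$. There are at most $3,2,2,1,1$ monomials with $z$-exponent $0,1,2,3,4$, and these exponents are congruent modulo the order of $\zeta^2\neq1$. So $\zeta^2=-1$, which is an instance of the second case. In the second case $s=\operatorname{diag}(\zeta,\zeta^{-1},1)$, and the weights $-4,\dots,4$ have multiplicities $1,1,2,2,3,2,2,1,1$. So $\zeta$ has order $3$ or $4$, and up to permutation the quartics are
\[
az^4+bxyz^2+cx^2y^2+dx^3z+ey^3z,\qquad az^4+bxyz^2+cx^2y^2+dx^4+ey^4 .
\]

The three families other than $B$ give unirational surfaces, so only $H^2$ matters. A semi-invariant that vanishes on no nodal quartic kills the class of its character. For $F_1z^3+F_4$ the discriminant of $F_4$ is such a semi-invariant, and for the other two families so are $d$ and $e$. Modulo $\det$ and up to sign, the character of a coefficient is the exponent vector of its monomial. So these characters, together with $\det$, span $H^2(BZ(s))$. By (D2), $H^2(Y)$ is spanned by $\lambda$ and by curves over $\Delta\cup H$. Steps 2 and 3 show that $Y$ is good.

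\medskip
\emph{Step 6: the sector $P$.} Its general curve is $y^2=\prod_1^4(x^2-a_i)$, and its coarse space is $\M_{0,6}/(S_2\times S_4)$. So $H^2(P)$ is spanned by the orbit sums $D_{0\infty}$, $D_{0a}$, $D_{aa}$, $D_{0\infty a}$, $D_{0aa}$.

The divisor $D_{0\infty a}$ lies over $\Delta$. The divisors over $\Xi$ are $D_{0\infty}$, where the halves are isomorphic and general, and $D_{0aa}$, where both lie in $\overline A_2$. On the latter
\[
\sigma=\iota\cdot(-1,-1)=(-1,1)\cdot\big(\iota\cdot(1,-1)\big)
\]
is the product of an element of $Q$ and an element of $B$. By \eqref{rank}, the component of $1_Q*1_B$ on $P$ is an effective divisor, and it lies over $f(Q)$. So it is a positive multiple of $D_{0aa}$. There is no component on $B$, because $\frac32+1-1$ is not an integer, and all other sectors are good. Thus $D_{0aa}\in\cS$, and the pull-back of $[\Xi]$ gives $D_{0\infty}\in\cS$.

Modulo these three divisors, the symmetrization of Keel's relation $D_{a_1a_2}\equiv D_{0a_1}+D_{\infty a_2}$ makes $D_{aa}$ and $D_{0a}$ positively proportional. The class $\delta_{irr}$ is a positive combination of them, so $P$ is good.

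\medskip
\emph{Step 7: the sector $B$.} By Steps 2 and 3, all classes supported over $\Delta\cup H$ now lie in $\cS$. Here $Z(s)=\GL_2\times\mathbb G_m$. Let $\ell$ be the class of the $\sigma$-invariant line in the Hodge bundle. Then $1,\ell,\ell^2$ generate $H^*(BZ(s))$ over $\mathbb Q[\lambda_1,\lambda_2,\lambda_3]$. On $B$ we have $\ell^2=0$, since $\ell$ is the $\lambda$ class of the genus $1$ quotient. By (D2) it remains to obtain $\ell$ over $U$.

If $\sigma$ is a product of two elements of $B$, the three involutions commute, and the quartic is even in $x,y,z$ for suitable coordinates $x,y$. The closure of the set of such quartics is an irreducible hypersurface $\Sigma\subset V^s$. By \eqref{rank}, the component of $1_B*1_B$ on $B$ restricts over $U$ to a positive multiple of $[\Sigma]$. This component lies in $\cS$, as all other sectors are good.

The equation of $\Sigma$ is independent of $F_0$ and bihomogeneous in $(F_2,F_4)$. Its degree in $F_2$ is $3$, because the roots of a general $F_4$ are preserved by three involutions of $\PP^1$, each giving a plane of forms $F_2$. If $j$ is its degree in $F_4$, its exponent vector has sum $4(3+j)$ and $z$-entry $6$. Since $4(3+j)\ne18$, this vector is not proportional to $(1,1,1)$. So $\ell$ is a combination of $[\Sigma]$ and $\lambda$.
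\end{proof}

\section{Obstructions to generation by the fundamental classes}\label{sec:no}

\subsection{Sectors with cyclic generic stabilizer}
For a twisted sector $Y$, let $Y^\circ\subset Y$ be the open substack where $\Aut(C)=\langle\sigma\rangle$. Let $R^*\subset H^*(Y^\circ)$ be the subring generated by the pull-backs and by the Euler classes of the eigenbundles of $\sigma$ in $T_X$ with eigenvalue different from $1$. Thus $R^2$ is spanned by $f^*H^2(X)$ and the classes of those eigenbundles that have rank one.

\begin{lemma}\label{test}
The restriction to $Y^\circ$ of any element of $\cS$ lies in $R^*$.
\end{lemma}

\begin{proof}
Define $\rho_k\colon Y^\circ\to I(X)$ by $(C,\sigma)\mapsto(C,\sigma^k)$, with $k$ taken modulo the order of $\sigma$. The base change of $p_3$ along $\rho_k$ is a disjoint union of copies of $Y^\circ$, one for each pair $(\sigma^i,\sigma^j)$ with $i+j=k$. The excess intersection formula gives
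\[
\rho_k^*(\alpha*\beta)=\sum_{i+j=k}\rho_i^*\alpha\cup\rho_j^*\beta\cup c_{top}\big(\mathcal E\oplus T_X^{\sigma^k}/T_X^{\sigma^i,\sigma^j}\big).
\]
The last factor lies in $R^*$. So the classes $\alpha$ with $\rho_k^*\alpha\in R^*$ for all $k$ form a subalgebra. It contains $H^*(X)$ and all fundamental classes.
\end{proof}

\begin{proposition}\label{generic}
We have $\cS\ne H^*_{CR}(X)$ if $g=2$ and $n\ge4$, if $g=3$ and $n\ge2$, if $g=4$ and $n\ge1$, and if $g\ge5$.
\end{proposition}

\begin{proof}
Take $Y=Y_u$. By \ref{facts}(iv), the kernel of $H^2(Y)\to H^2(Y^\circ)$ is spanned by $\delta_{1,\emptyset}$. The two eigenbundles have classes $-\psi_\bullet$ and $0$, and $f^*\delta_{1,\emptyset}=\delta_{1,\emptyset}-\psi_\bullet$. If $Y$ were good, Lemma \ref{test} would give
\[
b_2(\M_{g-1,n+1})-b_2(\M_{g,n})-1\le0 .
\]
By \ref{facts}(i), the left side is $2^{n-1}-n-2$ for $g=2$, and $2^n-2$ for $g=3$. For $g\ge4$ it is $(g-1)2^{n-1}-1$ if $n\ge1$, and $\lceil g/2\rceil-2$ if $n=0$. These numbers are positive in the stated range.
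\end{proof}

\begin{remark}\label{correction}
For $Y=Y_u$, the subalgebra in the proof of Lemma \ref{test} contains every class on every twisted sector other than the $Y_{u^k}$. So for $n\ge4$, fundamental classes and classes on bielliptic sectors do not generate the even part of $H^*_{CR}(\M_{2,n})$, contrary to the statement in the introduction of \cite{P2} (arXiv version). The surjectivity of even pull-backs used there fails: $H^2(\M_{2,4})$ has dimension $24$, and $H^2(\M_{1,5})$ has dimension $27$.
\end{remark}

\subsection{The cases of $\M_4$, $\M_{3,1}$ and $\M_2$}

\begin{proposition}\label{sporadic}
We have $\cS\ne H^*_{CR}(X)$ for $(g,n)=(4,0)$, $(3,1)$, $(2,0)$.
\end{proposition}

\begin{proof}
\emph{The case $(4,0)$.} Let $Y=\mathcal W\times\M_{2,1}$, where $\mathcal W$ is the hyperelliptic base sector of $\M_{2,1}$. Then $b_2(Y)=6$. The complement of $Y^\circ$ contains three divisors: $\delta_1$ on either factor, and the Weierstrass divisor of the second.

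There are no others. A smooth pointed curve of $\mathcal W$ with extra automorphisms has one of order greater than $2$, so it moves in dimension at most $1$ by Lemma \ref{basetwo}. The other boundary divisors of $\mathcal W$ come from a general $(E,p,q)\in\M_{1,2}$, and $\Aut(E,\{p,q\})$ has order $2$. The two halves of the curve are isomorphic only in codimension $4$.

So the image of $H^2(Y)$ in $H^2(Y^\circ)$ has dimension at least $3$. On the other hand, $\delta_1=0$ and $\delta_{irr}=10\lambda$ on $Y^\circ$, and the only non-trivial eigenbundle has rank $2$. Thus $\dim R^2\le2$.

\medskip
\emph{The case $(3,1)$.} Let $Y$ be the bielliptic sector with a marked fixed point. Its part over $U$ is open in $[V_p/G]$. Here $V_p$ is the space of quartics $F_0z^4+F_2z^2+F_4$ through $p=(1:0:0)$, and $G\subset\GL_2\times\mathbb G_m$ is the stabilizer of $p$. The character group of $G$ has rank $3$.

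A quartic of this form is nodal unless one of the following holds:
\begin{itemize}
\item $F_0=0$, and $F_2$ has a double root or a root in common with $F_4$;
\item $F_4$ has a triple root, or a double root at which $F_2$ vanishes;
\item $F_0\ne0$, and $F_2^2-4F_0F_4$ has a triple root.
\end{itemize}
These conditions have codimension $2$ in $V^s$. They also have codimension $2$ in $V_p$, since they are $\GL_2$-invariant and choosing a root of $F_4\neq0$ is a finite operation.

Consider a divisor of $B$ meeting $U$ whose general curve has extra automorphisms. By the list in Step 5, all its non-trivial automorphisms belong to $B$. So they are involutions, and the divisor is $\Sigma$. Its general curve is smooth, so the stabilizer of $p$ is cyclic, and equals $\langle\sigma\rangle$.

Hence the part of $Y^\circ$ over $U$ has complement of codimension at least $2$ in $[V_p/G]$. Its $H^2$ has dimension $3$, and comes from $H^2(Y)$ by (D2). But there $R^2$ is spanned by $\lambda$ and $\psi_1$, since $\delta_{irr}=9\lambda$, the other boundary classes vanish, and the only non-trivial eigenbundle has rank $3$.

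\medskip
\emph{The case $(2,0)$.} The class missing from the pull-backs to the bielliptic sector $Y$ was found in \cite{P2}. We check that products do not produce it.

The hyperelliptic involution $\iota$ acts trivially on $T_X$. So multiplication by its fundamental class is the involution $J$ induced by $(C,\sigma)\mapsto(C,\iota\sigma)$. On $Y$ it exchanges $0$ and $\infty$, and so acts non-trivially on $H^2(Y)$. Pull-backs are $J$-invariant. It suffices to show that the component in $H^2(Y)$ of any product $1_{Y_1}*\dots*1_{Y_r}$ is $J$-invariant. This is clear if $J$ preserves some $Y_i$, so assume that it preserves none.

The product is supported on the pairs $(C,\sigma_1\cdots\sigma_r)$ with $(C,\sigma_i)\in Y_i$. Outside finitely many points of $Y$, the group $\Aut(C)$ is $\langle\sigma,\iota\rangle$, or dihedral of order $8$ with centre $\langle\iota\rangle$, or dihedral of order $12$ with $C$ smooth. For smooth curves see \cite{Ig}. On the boundary, the generic group has order $8$ on $D_{0\infty}$, and order $4$ on the other divisors.

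In the first two groups, every element outside $\langle\iota\rangle$ is in $Y$ or is conjugate to its product with $\iota$. In the third, every element outside the cyclic subgroup of order $6$ is in $Y$. None of these elements can be a $\sigma_i$. So the $\sigma_i$ lie in a cyclic group whose only involution is $\iota$, and their product is not $\sigma$. The support therefore meets the surface $Y$ in a finite set, and the component in $H^2(Y)$ vanishes.
\end{proof}

Propositions \ref{genustwo}, \ref{genusthree}, \ref{generic} and \ref{sporadic}, together with \cite{P1}, prove Theorem \ref{B}.

\section{The degree of the generators}\label{sec:degree}

In this section $g\ge2$, $(g,n)\ne(2,0)$, $h=g-1$, and $D=3g-5+n=\dim\M_{h,n+1}$.

\subsection{Reduction to holomorphic forms}

\begin{proposition}\label{reduction}
We have $d(g,n)\le D$. Moreover the $H^{*,0}(X)$-module $H^{*,0}(Y_u)$ is generated in degrees at most $d(g,n)$.
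\end{proposition}

\begin{proof}
For the first claim we may exclude $(2,1)$ and $(3,0)$, by Theorem \ref{B}. By \ref{facts}(iv), all twisted sectors other than $Y_t$ then have dimension at most $D$, and hard Lefschetz applies to them. For $x\in H^*(Y_v)$, the component of $1_v*x$ on $Y_t$ is a non-zero multiple of $\lambda_{\mathrm{tail}}\,x$. The quotient of $H^*(Y_t)$ by these classes is $H^*(\M_{h,n+1})$, to which hard Lefschetz applies again.

Push-forwards of positive codimension, and Euler classes of positive rank, contribute nothing of type $(p,0)$. The general curve of $Y_u$ has automorphism group $\langle u\rangle$. If $u^iu^j=u$ with $1\le i,j\le5$, then $i+j=7$, so $\mathcal E\ne0$. Hence the $(*,0)$-part of $\alpha*\beta$ on $Y_u$ is that of $f^*\alpha_X\cup\beta_{Y_u}+\alpha_{Y_u}\cup f^*\beta_X$, where subscripts denote components. The second claim follows.
\end{proof}

\subsection{The infinitesimal constraint}
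We shall bound the $S_n$-types of holomorphic forms by means of the Kodaira--Spencer map. The use of such Koszul-type complexes follows Nori \cite{No}. For other results on these representations, see \cite{CLPW}.

Let $E\times E\to M$ be a bilinear map of finite-dimensional vector spaces. Let $K^a_m\subset\bigwedge^aM\otimes E^{\otimes m}$ be the common kernel of the maps
\[
q\otimes e_1\otimes\dots\otimes e_m\longmapsto (e_i\cdot e)\wedge q\otimes e_1\otimes\dots\widehat{e_i}\dots\otimes e_m\qquad(1\le i\le m,\ e\in E).
\]
Note that $K^a_m\subset K^a_{m'}\otimes E^{\otimes(m-m')}$ for $m'\le m$. We write $[\kappa]$ for the irreducible representation of a symmetric group given by a partition $\kappa$.

\begin{lemma}\label{koszul}
There is $N$, depending only on $\dim E$ and $\dim M$, with the following property. If $[\kappa]$ occurs in $K^a_m$ and $\kappa_k\ge N$, then $a\ge\dim(W\cdot E)$ for some subspace $W\subset E$ of dimension $k$.
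\end{lemma}

\begin{proof}
Fix $a$ and $k\le\dim E$. The bilinear maps with $\dim(W\cdot E)>a$ for all $W$ of dimension $k$ form a Zariski open set $\mathcal U$. For $w\in E^k$, let $\Phi_w$ send $q\in\bigwedge^aM$ to the collection of the $(w_j\cdot e)\wedge q$, with $e$ in a basis of $E$. Over $\mathcal U$, this map is injective when the $w_j$ are independent. The cokernel of its transpose is a coherent sheaf on $\mathcal U\times E^k$. It is therefore killed by $\mathfrak a^N$ for all large $N$, where $\mathfrak a$ is the ideal of $k\times k$ minors of $w$.

Suppose that a map in $\mathcal U$ has $[\kappa]$ in $K^a_m$ with $\kappa_k\ge N$. By the branching rule, $[(N^k)]$ occurs in $K^a_{kN}$. A Young symmetrizer gives $0\ne\xi\in K^a_{kN}$ lying in $\bigwedge^aM\otimes\mathbb S_{(N^k)}E\subset\bigwedge^aM\otimes(\Sym^NE)^{\otimes k}$.

View $\xi$ as a functional on the polynomial maps $E^k\to\bigwedge^aM^*$ of multidegree $(N,\dots,N)$. The equations of $K^a_{kN}$ say that it vanishes on the image of the transpose of $\Phi$. So it vanishes on $\bigwedge^aM^*\otimes\mathfrak a^N$. But the products of $N$ minors span the unique copy of $\mathbb S_{(N^k)}E^*$ in this multidegree. Hence $\xi=0$, a contradiction.
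\end{proof}

Let $\cC\to S$ be a family of curves with a section, and let $\alpha$ be a closed holomorphic $p$-form on the fibre power $\cC^n$. Let $P_i$ be the pull-back by the map that replaces the $i$-th point by the section. Then $\alpha=\sum_{I\subset[n]}\alpha_I$, where
\[
\alpha_I=\prod_{i\in I}(1-P_i)\prod_{i\notin I}P_i\;\alpha
\]
is closed and comes from $\cC^I$. Permutations will act on forms by pull-back twisted by the sign.

\begin{lemma}\label{symbol}
Suppose the family is a universal deformation of smooth, possibly pointed, curves. At a point of $S$, let $E=H^0(\omega)$, let $M$ be the cotangent space, and let $E\times E\to M$ be multiplication of differentials. Let $A\subset I$ and $a=p-|I|$. If $[\kappa]$ occurs in the $S_A$-representation generated by $\alpha_I$, then $a\ge0$, and at some point of $S$ we have $K^a_{|I|}\ne0$ and $[\kappa]$ occurs in $K^a_{|A|}$.
\end{lemma}

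\begin{proof}
Filter the $p$-forms by their degree in the base directions. The $j$-th graded piece embeds in the sections of $\bigoplus_{|J|=p-j}\bigwedge^jM\otimes E^{\otimes J}$. On the summand $J$, the operator $P_i$ acts by $0$ if $i\in J$, and by $1$ otherwise. So a non-zero form in the image of $\alpha\mapsto\alpha_I$ has its leading term in $\bigwedge^aM\otimes E^{\otimes I}$. On this image, taking the leading term is injective and $S_I$-equivariant.

The leading term of a closed form is closed for the Gauss--Manin connection, so the Kodaira--Spencer map kills it. On $E$, this map $E\to M\otimes E^*$ is adjoint to multiplication. On $E^{\otimes I}$, the terms for the various $i\in I$ lie in different K\"unneth summands, so they vanish separately. Thus the leading term takes values in $K^a_{|I|}$.
\end{proof}

\subsection{Indecomposable forms of top degree}

\begin{proposition}\label{wedge}
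There is $N_0=N_0(g)$ with the following property. If $p\ge1$, $\alpha\in H^{p,0}(X)$ and $\beta\in H^{D-p,0}(Y_u)$, then $f^*\alpha\wedge\beta$ has no $S_n$-isotypic component $[\nu]$ with $\nu_h\ge N_0$.
\end{proposition}

\begin{proof}
Take a general $(C',\bullet)\in\M_{h,1}$ and attach the tail admitting $u$. Let $\cC\to S$ be a small universal deformation of this curve of genus $g$, with a section through $C'\setminus\bullet$. Let $\cC'\to S'\subset S$ be the universal deformation of $(C',\bullet)$.

Holomorphic forms descend along proper birational maps of manifolds. So $\alpha$ gives a closed form on the $n$-th fibre power of the smooth locus of $\cC\to S$, and $\beta$ gives one on $\cC'^n$. Decompose both as above. We apply Lemma \ref{symbol} to $\beta$ over $S'$, with spaces $E',M'$. We apply it to $\alpha$ over the dense open subset of $S$ where the curves are smooth and $E\cdot E=M$ (Noether's theorem). Let $N$ be as in Lemma \ref{koszul} for both, and put $N_0=2N+3g$.

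Suppose that $\alpha_I\wedge\beta_J$ has a component $[\nu]$ with $\nu_h\ge N_0$. It is a non-zero form of top degree, so $I\cup J=[n]$. Put $a=p-|I|$ and $b=D-p-|J|$. Then $a,b\ge0$ and
\begin{equation}\label{budget}
a+b+|I\cap J|=3g-5 .
\end{equation}

There are types $[\kappa]$ of $\alpha_I$ under $S_{I\setminus J}$ and $[\kappa']$ of $\beta_J$ under $S_{J\setminus I}$ such that $[\nu]$ occurs in the representation induced from $[\kappa]\otimes[\kappa']$. Let $k$ and $l$ be the numbers of parts of $\kappa$ and $\kappa'$ that are at least $N$. Weyl's inequality for Littlewood--Richardson coefficients \cite{Fu} and the branching rule give
\[
\nu_{k+l+1}\le\kappa_{k+1}+\kappa'_{l+1}+|I\cap J|<N_0 .
\]
Hence $k+l\ge h$. Multiplication of differentials has no zero divisors, so Hopf's lemma gives $\dim(W\cdot E)\ge\dim W+\dim E-1$ for $W\neq0$, and likewise for $E'$. We apply Lemma \ref{koszul} in three cases.

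If $k,l\ge1$, then $a+b\ge(g+k-1)+(h+l-1)\ge3g-4$, contradicting \eqref{budget}.

If $l=0$, then $k\ge g-1$. So $W\cdot E$ has codimension at most $1$ in $E\cdot E=M$. Thus $a\ge3g-4$, again contradicting \eqref{budget}.

If $k=0$, then $l=h$ and $b\ge\dim(E'\cdot E')\ge3h-3$. By \eqref{budget}, $a\le1$. The set $I$ is non-empty, since otherwise $p=1$, whereas $H^1(X)=0$. Hence $K^a_1\ne0$ at some point. Clearly $K^0_1=0$. Take a non-zero element $\sum_1^rq_i\otimes e_i$ of $K^1_1$, with the $q_i$ independent and the $e_i$ independent. By Cartan's lemma, every product $e_i\cdot e$ lies in the span of the $q_i$. Hopf's lemma then gives $r\ge r+g-1$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Propositions \ref{reduction} and \ref{wedge}, we have $d(g,n)=D$ as soon as $H^{D,0}(\M_{h,n+1})$ contains some $[\nu]$ with $\nu_h\ge N_0$. We produce such forms from the Hodge bundle $\mathbb E$, in the way one obtains forms from modular forms in genus $1$ and $2$ (cf.\ \cite{A+}).

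Suppose $h\ge2$. For each forgetful map $\pi$, evaluation gives a map $\pi^*\mathbb E\to\omega_\pi$. Together these give an $S_n$-equivariant injection
\[
H^0\big(\M_h,K_{\M_h}\otimes\mathbb E\otimes\mathbb E^{\otimes n}\big)\longrightarrow H^{D,0}(\M_{h,n+1}).
\]
Write $n=kh+r$ with $0\le r<h$, and take $\nu=(k+r,k,\dots,k)$ with $h$ parts. By Schur--Weyl duality we need a non-zero section of
\[
K_{\M_h}\otimes\mathbb E\otimes\Sym^r\mathbb E\otimes(\det\mathbb E)^k .
\]
The generic automorphism group acts trivially on this bundle if $h\ge3$, or if $h=2$ and $n$ is odd. Its push-forward to the coarse space is then a non-zero torsion-free sheaf. Since $\det\mathbb E$ is big, there are sections for all large $k$.

For $h=1$ we use instead the sections of $K_{\M_{1,1}}\otimes\mathbb E^{\otimes n}=\mathcal O_{\PP(4,6)}(n-10)$. They exist for all even $n\ge14$, and give $\nu=(n)$. This proves equality in the stated cases.

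Finally, attaching a rational component with the markings $n-1$ and $n$ gives a section of the forgetful map, compatible with $f$. Pull-back along it is surjective. So if $H^{*,0}(Y_u)$ is generated in degrees at most $d$ for $n$ markings, the same holds for $n-1$ markings. This gives $d(g,n)\ge D-1$ for large $n$ of the other parity.
\end{proof}

\begin{thebibliography}{CLPW}
\bibitem[AGV]{AGV} D. Abramovich, T. Graber, A. Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. 130 (2008).
\bibitem[AC]{AC} E. Arbarello, M. Cornalba, \emph{Calculating cohomology groups of moduli spaces of curves via algebraic geometry}, Publ. Math. IH\'ES 88 (1998).
\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba, P. Griffiths, \emph{Geometry of algebraic curves II}, Springer, 2011.
\bibitem[A+]{A+} V. Arena, S. Canning, E. Clader, R. Haburcak, A. Q. Li, S. C. Mok, C. Tamborini, \emph{Holomorphic forms and non-tautological cycles on moduli spaces of curves}, arXiv:2402.03874.
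\bibitem[AM]{AM} T. Ashikaga, Y. Matsumoto, \emph{Universal degeneration of Riemann surfaces and fibered complex surfaces}, arXiv:2301.00381.
\bibitem[Be]{Be} P. Belorousski, \emph{Chow rings of moduli spaces of pointed elliptic curves}, thesis, University of Chicago, 1998.
\bibitem[CL]{CL} S. Canning, H. Larson, \emph{On the Chow and cohomology rings of moduli spaces of stable curves}, arXiv:2208.02357.
\bibitem[CLPW]{CLPW} S. Canning, H. Larson, S. Payne, T. Willwacher, \emph{FA-modules of holomorphic forms on $\M_{g,n}$}, arXiv:2509.08774.
\bibitem[Ca]{Ca} F. Catanese, \emph{Irreducibility of the space of cyclic covers of algebraic curves of fixed numerical type and the irreducible components of $\mathrm{Sing}(\overline{\mathfrak M}_g)$}, in Advances in geometric analysis, International Press, 2012.
\bibitem[CFHR]{CFHR} F. Catanese, M. Franciosi, K. Hulek, M. Reid, \emph{Embeddings of curves and surfaces}, Nagoya Math. J. 154 (1999).
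\bibitem[CR]{CR} W. Chen, Y. Ruan, \emph{A new cohomology theory of orbifold}, Comm. Math. Phys. 248 (2004).
\bibitem[CH]{CH} M. Cornalba, J. Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'ENS 21 (1988).
\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES 40 (1971), 44 (1974).
\bibitem[DFV]{DFV} A. Di Lorenzo, D. Fulghesu, A. Vistoli, \emph{The integral Chow ring of the stack of smooth non-hyperelliptic curves of genus three}, arXiv:2004.00052.
\bibitem[DPV]{DPV} A. Di Lorenzo, M. Pernice, A. Vistoli, \emph{Stable cuspidal curves and the integral Chow ring of $\M_{2,1}$}, Geom. Topol. 28 (2024).
\bibitem[Fu]{Fu} W. Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. 37 (2000).
\bibitem[Ig]{Ig} J. Igusa, \emph{Arithmetic variety of moduli for genus two}, Ann. of Math. 72 (1960).
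\bibitem[JKK]{JKK} T. Jarvis, R. Kaufmann, T. Kimura, \emph{Stringy K-theory and the Chern character}, Invent. Math. 168 (2007).
\bibitem[Ke]{Ke} S. Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992).
\bibitem[Li]{Li} B. Li, \emph{Cyclic covers of stable curves and their moduli spaces}, arXiv:1804.09884.
\bibitem[No]{No} M. Nori, \emph{Algebraic cycles and Hodge theoretic connectivity}, Invent. Math. 111 (1993).
\bibitem[P1]{P1} N. Pagani, \emph{Chen--Ruan cohomology of $\mathcal M_{1,n}$ and $\M_{1,n}$}, arXiv:0810.2744.
\bibitem[P2]{P2} N. Pagani, \emph{The Chen--Ruan cohomology of moduli of curves of genus $2$ with marked points}, arXiv:1005.0725.
\bibitem[PT]{PT} N. Pagani, O. Tommasi, \emph{The orbifold cohomology of moduli of genus $3$ curves}, arXiv:1103.0151.
\end{thebibliography}

\end{document}
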